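# A short proof of higher property T and finiteness properties for twin building lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchionna proved that sufficiently thick twin building lattices of $(k+1)$-spherical type have property $[T_k]$, are of type $\mathrm{FP}_k(\mathbb Q)$ and, in classical types, are of type $\mathrm F_k$. We give a short proof under weaker thickness hypotheses. Its analytic part consists of one elementary Hilbert space inequality and one computation with $2\times2$ matrices. A separate counting argument gives type $\mathrm F_k$ in all types when the thickness is large.

## 1. Introduction

Let $(W,S)$ be a Coxeter system of rank $n=|S|$. Let $G$ be a group generated by a root group datum $(U_\alpha)$ of type $(W,S)$ with finite root groups. Put
$$q_s=|U_{\alpha_s}|,\qquad q=\min_s q_s,\qquad U=U_+,\qquad B=B_+=U\rtimes T,\qquad \Lambda=G/Z(G).$$
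In statements about $G$ and $\Lambda$ we assume that $T=B_+\cap B_-$ is finite. Every twin building lattice is such a group $\Lambda$.

The group $G$ acts on a twin building $(X^+,X^-)$ with base chambers $c_\pm$. The *opposite complex* $Y\subseteq X^-$ is generated by the chambers opposite $c_+$.

The system $(W,S)$ is *$r$-spherical* if $W_J$ is finite whenever $|J|\le r$. It is *classical* if all its finite irreducible special subgroups have type $A$, $B$, $C$ or $D$. Following Bader and Sauer [BS], a discrete group $H$ has *property $[T_k]$* if $H^i(H,V)=0$ for $1\le i\le k$ and all unitary representations $V$. *Property $(T_k)$* requires this only when $V^H=0$. Throughout, "acyclic" refers to reduced rational homology.

**Theorem 1.** *Let $(W,S)$ be $(k+1)$-spherical, where $1\le k\le n-1$.*

**(a)** *If $q>4k^2$, then $Y$ is $(k-1)$-acyclic and $U,G,\Lambda$ are of type $\mathrm{FP}_k(\mathbb Q)$.*

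**(b)** *If $q>4(n-1)^2$, then $U,G,\Lambda$ have property $[T_k]$.*

**(c)** *If $(W,S)$ is classical and $q\ge 2^{2k+1}$, then $Y$ is $(k-1)$-connected and $U,G,\Lambda$ are of type $\mathrm F_k$.*

**(d)** *If $q>4(n-1)^2$ and $(W,S)$ is not $(k+2)$-spherical, then $U$ does not have $[T_{k+1}]$. If moreover $n=k+2$, then $G$ and $\Lambda$ do not have $(T_{k+1})$, and $U$ is not of type $\mathrm{FP}_{k+1}(\mathbb Q)$.*

For $k\ge n$ the groups are finite, so there is nothing to prove.

### Previous results

Dymara and Januszkiewicz [DJ] proved $[T_k]$ for the locally compact completions of $G$ when $q$ is large. Grinbaum-Reizis and Oppenheim [GO] improved their bound using work of Kassabov [Ka]. Abramenko [Abr] proved type $\mathrm F_k$ for classical types with $n=k+2$ and large $q$.

The general result is due to Marchionna [M, §§1.3, 1.4, 1.6], whose proof is the only one I know. She assumes
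$$q/\sqrt{q_{\max}}>2(n-1),\qquad q_{\max}=\max_s q_s,$$
with numerator $q-1$ for the statements on higher property T. For (c) she also assumes $q\ge2^{2n-1}$. These hypotheses imply ours, so Theorem 1 recovers her three main theorems.

We omit one clause that [M] quotes from earlier literature, namely the failure of $\mathrm{FP}_{2\sigma-2}(\mathbb Q)$, where $\sigma$ is the largest spherical rank. Its index is misstated: $\mathrm{SL}_3(\mathbb F_q[t,t^{-1}])$ has $\sigma=2$ and is finitely presented.

### What is new

We keep two ideas from [M]: the use of Abels' filtration, and the passage from $U$ to $G$ through $B$. The simplifications are as follows.

1. The proof in [M] imports two vanishing theories. One is Garland's method in Oppenheim's form [O]. The other is the decomposition theorem of [DJ, GO], with its calculus of angles. Both are replaced by Lemma 3, a direct estimate that needs no induction, localisation or decomposition.
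2. One rank-two estimate, Lemma 4, treats $U$ and $G$ together. It replaces the Feit–Higman eigenvalue tables and the separate analysis of a $2n\times2n$ cosine matrix for $G$. The generation theorem of Abramenko and Mühlherr, an input in [M], becomes a by-product in our range of $q$.
3. The descending links are identified by one twin building axiom, with no structure theory of Levi or unipotent subgroups.

Ordinary group cohomology suffices throughout. Parts (a), (b) and (d) use only textbook facts. Part (c) also uses Abramenko's theorem on finite classical buildings, exactly as [M] does. For large $q$ that input can be removed too, together with the restriction on the type.

**Theorem 2.** *Let $(W,S)$ be $(k+1)$-spherical, with $1\le k\le n-1$, and let $M=\max\{|W_J|:|J|\le k+1\}$. If $q\ge (k+1)!\,M^{k+1}$, then $Y$ is $(k-1)$-connected and $U,G,\Lambda$ are of type $\mathrm F_k$.*

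Theorem 2 is proved in §6, which is not needed for Theorem 1.

## 2. Setup

All our hypotheses imply $q>4$. The centre $Z(G)\le T$ acts trivially on the twin building, and $\Lambda$ inherits the root group datum. Thus $\Lambda$ is a special case of $G$, and we do not mention it again.

Write $\delta$ for the Weyl distance and $\delta^*$ for the codistance. Chambers are *opposite* if their codistance is $1$. We use the following standard facts [AB, Chapters 4, 5, 8], which also hold with the signs exchanged.

- **(B1)** An $s$-panel has $q_s+1$ chambers. For a chamber $c$ of $X^+$, the function $\delta^*(c,\cdot)$ maps each $I$-residue of $X^-$ onto a coset $wW_I$. On a panel it takes the longer of its two values exactly once.
- **(B2)** If $\delta(c,c')=w$ and $\delta^*(c,x)=wv$ with $\ell(wv)=\ell(w)+\ell(v)$, then $\delta^*(c',x)=v$. This is axiom (Tw2), iterated.
- **(B3)** The group $U$ is simply transitive on the chambers opposite $c_+$, and $G$ is transitive on pairs of opposite chambers.
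- **(B4)** (Solomon–Tits.) A building of rank $r$ is $(r-2)$-connected. It is contractible if its Weyl group is infinite.

For $J\subseteq S$, let $X_J^\pm$ be the $J$-residue of $c_\pm$, viewed as a simplicial building. Its simplices *of type $I\subsetneq J$* are its $I$-residues, and they have dimension $|J|-|I|-1$. Let $Y_J\subseteq X_J^-$ be generated by the chambers opposite $c_+$. Put
$$U_J=\operatorname{Stab}_U(X_J^-),\qquad P_J=\operatorname{Stab}_G(X_J^+).$$
Thus $U_\emptyset=1$, $U_S=U$, $P_\emptyset=B$ and $P_S=G$.

We treat two families at once:
$$(H_J,Z_J)=(U_J,Y_J)\qquad\text{or}\qquad (H_J,Z_J)=(P_J,X_J^+).$$
In both, $H_J$ preserves types and is transitive on the chambers of $Z_J$. The face of type $I$ of the base chamber has stabiliser $H_I$. If $W_J$ is finite, then so are $Z_J$ and $[H_J:H_\emptyset]$.

## 3. Three lemmas

### A Hilbert space inequality

Let $E_s$, $s\in J$, be closed subspaces of a Hilbert space $E$, where $N=|J|\ge2$. Let $\pi_s$ be the orthogonal projection onto $E_s^\perp$. Put $E_I=\bigcap_{s\in I}E_s$, with $E_\emptyset=E$.

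Let $(\xi_I)_{I\subseteq J}$ be the standard orthonormal basis of the exterior algebra $\bigwedge\mathbb C^J$. On $E\otimes\bigwedge\mathbb C^J$, let $\varepsilon$ be exterior multiplication by $\sum_s\xi_s$, and let $\partial=\varepsilon^*$. Then $\partial\varepsilon+\varepsilon\partial=N$. The spaces
$$K_m=\bigoplus_{|I|=m}E_I\otimes\xi_I$$
form a chain complex under $\partial$.

**Lemma 3.** *Suppose that $0\le\lambda<1/(N-1)$ and*
$$(\pi_s+\pi_t)^2\ge(1-\lambda)(\pi_s+\pi_t)\qquad\text{for all } s\ne t.\tag{1}$$
*Then $(K_\bullet,\partial)$ is exact in every degree $m\ge1$.*

*Proof.* Let $x=\sum x_I\otimes\xi_I\in K_m$ be a cycle. Then $\|\varepsilon x\|^2=N\|x\|^2$. If $m=N$, this gives $x=0$, so assume $m<N$.

Fix $L\subseteq J$ with $|L|=m+1$, and let $p_L$ be the projection onto $E_L$. We begin with a familiar squaring trick (cf. [Kn]). By (1), $\pi_s\pi_t+\pi_t\pi_s\ge-\lambda(\pi_s+\pi_t)$. Hence $h=\sum_{s\in L}\pi_s$ satisfies $h^2\ge(1-m\lambda)h$. Since $\ker h=E_L$, the spectral theorem gives
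$$\sum_{s\in L}\|\pi_sa\|^2\ge(1-m\lambda)\bigl(\|a\|^2-\|p_La\|^2\bigr)\qquad(a\in E).\tag{2}$$

Now let $a$ be the $L$-component of $\varepsilon x$. Thus $a=\sum_{s\in L}z_s$, where $z_s=\pm x_{L\setminus s}$. For $t\ne s$ we have $z_t\in E_s$, so $\pi_sa=\pi_sz_s$. Applying $\pi_s$ to the $s$-th term and then using (2), we get
$$\sum_{s\in L}\Bigl\|z_s-\frac aN\Bigr\|^2\ \ge\ \Bigl(1-\frac1N\Bigr)^2\sum_{s\in L}\|\pi_sa\|^2\ \ge\ \Bigl(1-\frac1N\Bigr)^2(1-m\lambda)\|a\|^2-\|p_La\|^2 .$$
The left side equals $\sum_s\|z_s\|^2-\bigl(\frac2N-\frac{m+1}{N^2}\bigr)\|a\|^2$. Therefore
$$\sum_{s\in L}\|x_{L\setminus s}\|^2+\|p_La\|^2\ge\gamma\|a\|^2,\qquad\text{where}\quad\gamma=1-\frac{m\bigl(1+\lambda(N-1)^2\bigr)}{N^2}>1-\frac mN .$$

Sum over $L$, noting that each $x_I$ occurs $N-m$ times. If $p$ is the projection onto $K_{m+1}$, the result is
$$\|p\,\varepsilon x\|^2\ge(\gamma N-N+m)\,\|x\|^2,$$
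and the constant is positive. The map $x\mapsto p\,\varepsilon x$ is the adjoint of $\partial\colon K_{m+1}\to K_m\cap\ker\partial$. An operator whose adjoint is bounded below is surjective. ∎

### Rank two

The next proof combines the Hecke algebra method of [KS] with Brouwer's use of interlacing [Bro].

**Lemma 4.** *Let $J=\{s,t\}$ with $s\neq t$. Then $Y_J$ is connected. In either family, for every unitary representation $V$ of $H_J$, the subspaces $E_s=V^{H_s}$ and $E_t=V^{H_t}$ of $E=V^{H_\emptyset}$ satisfy (1) with $\lambda=2/\sqrt q$.*

*Proof.* The finite generalised $m$-gon $X_J^\pm$ is a connected bipartite graph whose edges are its chambers. We claim that its second adjacency eigenvalue $\mu$ is at most $\sqrt{q_s}+\sqrt{q_t}$.

Let $A_s,A_t$ be the $s$- and $t$-adjacency operators on functions on chambers. Both of their alternating products of length $m$ equal the opposition operator. So $C=(A_sA_t)^m=(A_tA_s)^m$ commutes with $A_s$ and $A_t$.

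Suppose $\mu>\sqrt{q_s}+\sqrt{q_t}$. Restrict a $\mu$-eigenvector to the two types of vertices, and view the restrictions as functions $f,g$ on chambers. They are nonzero because $\mu\neq0$. They are independent, since otherwise both would be constant and $\mu$ would be the top eigenvalue. On their span,
$$A_s=\begin{pmatrix}q_s&\mu\\0&-1\end{pmatrix},\qquad A_t=\begin{pmatrix}-1&0\\ \mu&q_t\end{pmatrix}.$$
Here $A_sA_t$ has determinant $q_sq_t$ and trace $\mu^2-q_s-q_t>2\sqrt{q_sq_t}$. So it has two distinct positive eigenvalues, and so does $C$. The two matrices commute with $C$, hence with each other. This is false for $\mu\ne0$, which proves the claim.

By (B1), $Y_J$ is biregular with degrees $q_s,q_t$. It is an induced subgraph of $X_J^-$, because a chamber with both panels in $Y_J$ has codistance from $c_+$ in $\{1,s\}\cap\{1,t\}$. By Cauchy interlacing, the claim holds for $Y_J$ too.

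Let $A$ be the adjacency matrix of $Z_J$, and let $d_s,d_t$ be its degrees. In either family, the second eigenvalue of $A/\sqrt{d_sd_t}$ is at most $q_s^{-1/2}+q_t^{-1/2}\le\lambda<1$. In particular, $Y_J$ is connected.

Let $e_s,e_t$ be the projections that average a function on the chambers of $Z_J$ over panels. Let $D$ be the vertex–edge incidence matrix, with each row divided by the square root of the degree. Then
$$D^*D=e_s+e_t,\qquad DD^*=1+A/\sqrt{d_sd_t}.$$
So $2-e_s-e_t$ has no eigenvalue in $(0,1-\lambda)$. That is, $1-e_s$ and $1-e_t$ satisfy (1).

Finally, the map
$$E\to\ell^2(H_J/H_\emptyset)\otimes V,\qquad v\mapsto(hv)_{hH_\emptyset},$$
is a multiple of an isometry. The projection of $E$ onto $E_s$ is averaging over $H_s/H_\emptyset$, so this map intertwines it with $e_s\otimes1$. The same holds for $t$. Hence (1) holds on $E$. ∎

### From small rank to large rank

We use Abels' filtration [Abe], as do [Abr] and [M]. The empty complex $Y_\emptyset=S^{-1}$ counts as $(-2)$-connected.

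**Lemma 5.** *Let $r\ge2$. If $Y_J$ is $(|J|-2)$-connected whenever $|J|\le r$, then $Y_J$ is $(r-2)$-connected whenever $|J|\ge r$. The same holds with "acyclic" in place of "connected".*

*Proof.* We use induction on $|J|$, and may assume $|J|>r$. For a simplex $\sigma$ of $X_J^-$, let $w(\sigma)$ be the shortest element of the coset $\delta^*(c_+,\sigma)$. Call its length the *height* of $\sigma$. The simplices of height at most $d$ form a subcomplex $\Delta_d$, and $\Delta_0=Y_J$.

Let $\sigma$ have height $d\ge1$. Put $w=w(\sigma)$ and $I=\{s\in J:\ell(ws)>\ell(w)\}\subsetneq J$. The element $w$ is shortest in $wW_{I'}$ exactly when $I'\subseteq I$. So $\sigma$ has a face $\rho$ of type $I$, its *core*, and the faces of $\sigma$ of height $d$ are exactly those containing $\rho$.

Let $\Gamma_\rho$ be the subcomplex of the link of $\rho$ generated by the chambers at codistance $w$ from $c_+$. The simplices with core $\rho$ are the $\rho\cup\tau$ with $\tau\in\Gamma_\rho$, possibly empty. Hence $\Delta_d$ arises from $\Delta_{d-1}$ by attaching, separately for each core of height $d$, the contractible complex $\rho*\Gamma_\rho$ along $\partial\rho*\Gamma_\rho$.

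Choose $c'$ with $\delta(c_+,c')=w$. By (B2), $\Gamma_\rho$ is generated by those chambers of the residue $\rho$ that are opposite $c'$. By (B3), $\Gamma_\rho\cong Y_I$.

Thus $\partial\rho*\Gamma_\rho$ is the $(|J|-|I|-1)$-fold suspension of $Y_I$. By induction, its connectivity is at least
$$(|J|-|I|-1)+\min(|I|,r)-2\ \ge\ r-2.$$
So each pair $(\Delta_d,\Delta_{d-1})$ is $(r-1)$-connected, and hence so is $(X_J^-,Y_J)$. Now apply (B4). The proof for homology is the same. ∎

## 4. Proof of Theorem 1(a)–(c)

**Step 1: equivariant cochains.** By Lemma 4, Lemma 5 with $r=2$, and (B4), the complex $Z_I$ is connected whenever $|I|\ge2$. So $H_I$ is generated by the vertex stabilisers $H_{I\setminus s}$. By induction it is generated by the $H_s$, $s\in I$.

Let $|J|\ge2$, and let $V$ be a unitary representation of $H_J$. Put $E=V^{H_\emptyset}$ and $E_s=V^{H_s}$, so that $E_I=V^{H_I}$. An equivariant cochain on $Z_J$ is given by a vector of $V^{H_I}$ for each face, of type $I$, of the base chamber. Hence
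$$C^i(Z_J;V)^{H_J}=K_{|J|-1-i}\qquad(0\le i\le |J|-1).$$
With suitable orientations, the coboundary is $\partial$. Lemmas 3 and 4 now give
$$H^i\bigl(C^\bullet(Z_J;V)^{H_J}\bigr)=0\quad\text{for }1\le i\le|J|-2,\quad\text{provided }q>4(|J|-1)^2.\tag{3}$$
In the top degree, directly from the definition,
$$H^{|J|-1}\bigl(C^\bullet(Z_J;V)^{H_J}\bigr)=V^{H_\emptyset}\Big/\sum_{s\in J}V^{H_s}.\tag{4}$$

**Step 2: the opposite complex.** Let $2\le|J|\le k+1$, so that $U_J$ is finite. For the regular representation $V=\mathbb C[U_J]$ we have $C^\bullet(Y_J;V)^{U_J}\cong C^\bullet(Y_J;\mathbb C)$. If $q>4k^2$, then (3) shows that $Y_J$ is $(|J|-2)$-acyclic. By Lemma 5 and (B4), in both families
$$Z_J\text{ is $(k-1)$-acyclic whenever }|J|\ge k+1.\tag{5}$$

For (c), again let $|J|\le k+1$. Choose a chamber $z$ of $X_J^-$ whose codistance from $c_+$ is the longest element of $W_J$. By (B2), $Y_J$ is generated by the chambers opposite $z$ in the finite building $X_J^-$.

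Abramenko [Abr, Theorem B] proved the following: in a finite Moufang building of type $A_r$, $B_r=C_r$ or $D_r$, with more than $2^{2r-1}$ chambers in each panel, the complex opposite a chamber is $(r-2)$-connected. In a reducible building, this complex is the join of the corresponding complexes of the factors. So under the hypotheses of (c), $Y_J$ is $(|J|-2)$-connected for $|J|\le k+1$. Lemma 5 then gives (5) with "connected" in place of "acyclic".

**Step 3: the groups.** Let $\mathcal P$ be $\mathrm{FP}_k(\mathbb Q)$, $[T_k]$ or $\mathrm F_k$, under the hypotheses of (a), (b) or (c) respectively. Each passes from a subgroup of finite index to the whole group. For $[T_k]$ this holds because restriction in cohomology is injective.

*Claim. If $H_\emptyset$ has $\mathcal P$, then every $H_J$ has $\mathcal P$.*

The claim finishes the proof. For the first family it shows that $U$ has $\mathcal P$. If $T$ is finite, then $B$ has $\mathcal P$ as well, and the second family gives $\mathcal P$ for $G$.

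We prove the claim by induction on $|J|$. If $|J|\le k+1$, then $H_\emptyset$ has finite index in $H_J$. So let $|J|\ge k+2$. Then $H=H_J$ acts cocompactly on $Z=Z_J$, and all simplex stabilisers have $\mathcal P$.

For the finiteness properties, apply (5) and Brown's standard criterion [Br2, Propositions 1.1 and 3.1]. It says that a group acting cocompactly on a $(k-1)$-acyclic complex with stabilisers of type $\mathrm{FP}_k(\mathbb Q)$ is of type $\mathrm{FP}_k(\mathbb Q)$, and likewise for "$(k-1)$-connected" and $\mathrm F_k$.

For $[T_k]$, let $V$ be a unitary representation of $H$. There are two spectral sequences converging to the equivariant cohomology $H_H^\bullet(Z;V)$ [Br1, VII.7]:
$$E_1^{ij}=\prod_{\sigma\in H\backslash Z(i)}H^j(H_\sigma,V),\qquad{}'E_2^{ij}=H^i\bigl(H,H^j(Z;V)\bigr),\tag{6}$$
where $Z(i)$ is the set of $i$-simplices.

In the first, the rows $1\le j\le k$ vanish by induction, and $E_2^{i0}=0$ for $1\le i\le k$ by (3). So $H_H^i(Z;V)=0$ for $1\le i\le k$. In the second, the rows $1\le j\le k-1$ vanish by (5). So $H^i(H,V)$ embeds in $H_H^i(Z;V)$ for $i\le k$. Hence $H$ has $[T_k]$. ∎

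*Remark.* For Kac–Moody groups over $\mathbb F_q$, the known spectra of generalised polygons give $\mu\le\sqrt{3q}$ in Lemma 4. The constant $4$ in Theorem 1 can then be replaced by $3$, as in the corresponding corollary of [M].

## 5. Sharpness: proof of Theorem 1(d)

Choose $J$ with $|J|=k+2$ and $W_J$ infinite. The buildings $X_J^\pm$ are contractible of dimension $k+1$. Note that $q>n$.

If a group $H$ acts on $Z=X_J^\pm$ preserving types, and its simplex stabilisers have $[T_k]$, then (6) gives an embedding
$$H^{k+1}\bigl(C^\bullet(Z;V)^H\bigr)\hookrightarrow H^{k+1}(H,V).\tag{7}$$

**The group $G$ fails $(T_{k+1})$ when $J=S$.** We use the Steinberg vector, as in [DJ] and [M]. The representation $V=\ell^2(G/B)$ has no nonzero invariant vectors. Let $q_w$ be the number of chambers at Weyl distance $w$ from a given chamber, and put
$$\varphi_c(x)=(-1)^{\ell(w)}q_w^{-1},\qquad w=\delta(c,x).$$
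Then $\|\varphi_c\|^2=\sum_wq_w^{-1}\le\sum_l(n/q)^l<\infty$.

Given $x$, an $s$-panel has one nearest chamber, at some distance $w$ from $x$, and $q_s$ chambers at distance $sw$. So the $\varphi_c$ sum to zero as $c$ runs over a panel. Hence the nonzero vector $\varphi_{c_+}\in V^B$ is orthogonal to every $V^{P_s}$. By (4) and (7), $H^{k+1}(G,V)\ne0$.

**The group $U$ fails $[T_{k+1}]$.** First consider $U_J$ acting on $X_J^-$. The stabiliser of a simplex acts freely on the finite set of nearest chambers of $Y_J$, so it is finite.

Let $V=\mathbb C[\prod_{s\in J}\Omega_s]$, where $\Omega_s$ is the $s$-panel of $c_+$ with $c_+$ removed. The group $U_s=U_{\alpha_s}$ acts freely on $\Omega_s$, so
$$\sum_{s\in J}\dim V^{U_s}=\dim V\cdot\sum_{s\in J}q_s^{-1}<\dim V.\tag{8}$$
Thus (4) is nonzero for $Y_J$. Equivariant cochains extend by zero from $Y_J$ to $X_J^-$, so restriction is onto in top cohomology. By (7), $H^{k+1}(U_J,V)\ne0$.

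It remains to show that $U_J$ is a retract of $U$, for then this cohomology embeds in that of $U$. The group $U=\langle U_s:s\in S\rangle$ acts on $X_J^+$. It suffices to check that $U_J$ acts faithfully and that $U_s$ acts trivially for $s\notin J$.

Suppose $u\in U_J$ acts trivially. Put $w=\delta(c_-,uc_-)\in W_J$, and choose a chamber $y$ of $X_J^+$ with $\delta^*(c_-,y)=w$. By (B2),
$$1=\delta^*(uc_-,y)=\delta^*(uc_-,uy)=w.$$
So $u=1$ by (B3).

Now let $s\notin J$. By the Birkhoff decomposition, every chamber of $X_J^+$ has the form $vwc_+$ with $w\in W_J$ and $v\in\operatorname{Stab}_{U_-}(X_J^+)$. By Step 1 with the signs exchanged, this stabiliser is generated by the $U_{-\alpha_t}$, $t\in J$. These groups commute with $U_{\alpha_s}$ by the commutator axiom. Also $U_{\alpha_s}$ fixes $wc_+$, since $w^{-1}\alpha_s$ is positive. So $U_{\alpha_s}$ fixes $vwc_+$.

**The group $U$ fails $\mathrm{FP}_{k+1}(\mathbb Q)$ when $J=S$.** We follow the idea of [Abr], using rational coefficients and the filtration from Lemma 5. For $I\subsetneq S$, the reduced homology of $Y_I$ is concentrated in the top degree by Step 2. It is nonzero there, by the count (8) applied to $\mathbb C[U_I]$.

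Since $W$ is infinite, every height occurs. So for each $d\ge1$, the group $H_i(\Delta_d,\Delta_{d-1})$ is nonzero exactly when $i=k+1$. Therefore $H_k(Y)\cong H_{k+1}(X^-,Y)$ is the strictly increasing union of the $\mathbb QU$-modules $H_{k+1}(\Delta_d,Y)$. In particular, it is not finitely generated.

On the other hand, $C_k(Y)\to\dots\to C_0(Y)\to\mathbb Q$ is a partial resolution by finitely generated projective $\mathbb QU$-modules. If $U$ were of type $\mathrm{FP}_{k+1}(\mathbb Q)$, the module of $k$-cycles would be finitely generated [Br1, VIII.4.3]. Then so would $H_k(Y)$, a contradiction. ∎

## 6. All types: proof of Theorem 2

Theorem 2 follows from §4 once Abramenko's theorem is replaced by the proposition below. The proposition also settles Abramenko's sphericity conjecture [Abr, Conjecture 1] for chambers of finite buildings. Its proof borrows the coning scheme of [LMM] and the use of unions of apartments from [SZ].

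**Proposition 6.** *Consider a finite building of rank $r\ge2$ with Weyl group $W$, whose $s$-panels have $q_s+1$ chambers. If $q=\min q_s\ge r!\,|W|^r$, then the complex $Y$ generated by the chambers opposite a given chamber is $(r-2)$-connected.*

*Proof.* Let $w_0$ be the longest element of $W$, and let $l=\ell(w_0)<|W|$. Every chamber has the same number $\nu$ of opposite chambers. In particular, $Y$ has $\nu$ chambers.

*Claim. A nonempty set $F$ of chambers of $Y$ with $|F|\,|W|\,l<q$ lies in an $(r-2)$-connected union of at most $|F|\,|W|$ chambers of $Y$.*

Let $x\in F$. Call a chamber $d$ *good for $x$* if it is opposite $x$ and the apartment $\Sigma(x,d)$ lies in $Y$.

Fix a reduced word for $w_0$. The $\nu$ chambers opposite $x$ correspond bijectively to the galleries of this type starting at $x$. A panel containing a chamber of $Y$ has exactly one chamber outside $Y$. So a uniformly random such gallery leaves $Y$ with probability at most $l/q$.

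For each $w\in W$, choose a reduced word for $w_0$ that begins with a word for $w$. The corresponding $|W|$ galleries from $x$ to $d$ cover $\Sigma(x,d)$. So at least $(1-|W|l/q)\nu$ chambers are good for $x$. They all lie among the $\nu$ chambers of $Y$. Hence some $d$ is good for every $x\in F$.

Order the chambers of $\bigcup_{x\in F}\Sigma(x,d)$ by distance from $d$. This union contains the projection of $d$ to each of its simplices. So a chamber $y\ne d$ with $\delta(d,y)=w$ meets the earlier chambers exactly in its $s$-panels with $\ell(ws)<\ell(w)$. The order is therefore a shelling, and the union is $(r-2)$-connected. This proves the claim.

Put $N_j=(j+2)!\,|W|^{j+1}$. To each simplex $\sigma$ of $Y$ of dimension $j$, where $-1\le j\le r-2$, we assign an $(r-2)$-connected union $C_\sigma$ of at most $N_j$ chambers of $Y$. It will contain $\sigma$ and $C_\tau$ for every face $\tau$ of $\sigma$.

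Let $C_\emptyset$ be any chamber of $Y$. For $j\ge0$, let $F$ consist of one chamber of $Y$ containing $\sigma$, together with the chambers of $C_\tau$ for the $j+1$ facets $\tau$ of $\sigma$. Then
$$|F|\,|W|\le(j+2)N_{j-1}|W|=N_j,\qquad N_j\,l<r!\,|W|^r\le q.$$
So the claim provides $C_\sigma$.

Finally, extend the inclusion of the $(r-2)$-skeleton of $Y$ over the cone on that skeleton. Send the apex into $C_\emptyset$ and, inductively, the cone on $\sigma$ into $C_\sigma$. This is possible because the boundary of that cone is a sphere of dimension at most $r-2$, already mapped into $C_\sigma$. So the $(r-2)$-skeleton is null-homotopic in $Y$, and $Y$ is $(r-2)$-connected. ∎
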